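\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\tr}{\mathsf t}

\title[Symbolic powers via sums of rank-one matrices]{Symbolic Powers in Determinantal Rings\\ via Sums of Rank-One Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

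\begin{document}

\begin{abstract}
Bisui, Maithani, Mohana Sundaram, Seceleanu, and Stern recently described the primary decomposition, symbolic powers, resurgence, and symbolic Rees algebra of a product of rank primes in a generic, symmetric, alternating, or Hankel determinantal ring. We give a short proof of their main theorem. It uses no straightening law, no Gr\"obner basis, and no earlier theorem on products or symbolic powers of determinantal ideals. The necessary valuations come from evaluating a function on a sum of rank-one matrices. Their valuation ideals are computed by Gaussian elimination in the three classical cases and by Lagrange interpolation in the Hankel case. As a by-product, the symbolic Rees algebra is normal in the Hankel case as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A variety of matrices of bounded rank is stratified by rank, and a function on it has an order of vanishing along each stratum. In characteristic zero, these orders decide whether the function lies in a given product of rank ideals. This fact turns the comparison of ordinary and symbolic powers of such products into a numerical problem.

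For polynomial rings the fact is due to De Concini--Eisenbud--Procesi \cite{DEP} in the generic case (see also \cite{BV,BC}), to Abeasis \cite{Ab} and Abeasis--Del Fra \cite{ADF} in the symmetric and alternating cases, and to Conca \cite{Co} in the Hankel case. These works rely on straightening laws. Sullivant \cite{Su} later obtained the symbolic powers of the rank primes by Gr\"obner degeneration, and Bisui--Seceleanu \cite{BS} computed asymptotic invariants of $\GL$-invariant ideals, still in polynomial rings.

The passage to determinantal rings was made by Bisui, Maithani, Mohana Sundaram, Seceleanu, and Stern \cite{BMSSS}. To state their theorem, let $\kk$ be an algebraically closed field of characteristic zero and let $q\ge1$. Take a polynomial ring $S$ over $\kk$, with ideals $P_t$, of one of the following types.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variables are the entries of a generic $n\times n'$ matrix, $P_t$ is generated by its $t$-minors, and $q<\min\{n,n'\}$.
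\item The variables are the entries of a generic symmetric $n\times n$ matrix, $P_t$ is generated by its $t$-minors, and $q<n$.
\item The variables are the entries of a generic alternating $n\times n$ matrix, $P_t$ is generated by its $2t$-Pfaffians, and $q<\lfloor n/2\rfloor$.
\item The variables are $x_1,\dots,x_n$, the ideal $P_t$ is generated by the $t$-minors of the $t\times(n-t+1)$ Hankel matrix $H_t=(x_{i+j-1})$, and $q<\lfloor(n+1)/2\rfloor$.
\end{enumerate}
We call the first three types \emph{classical}. Put $A=S/P_{q+1}$ and $\fp_t=P_t/P_{q+1}$, so that $\fm=\fp_1\supsetneq\dots\supsetneq\fp_q$ are primes. For a diagram $\sigma=(\sigma_1,\dots,\sigma_s)$ with $q\ge\sigma_1\ge\dots\ge\sigma_s\ge1$, write
\[
D_\sigma=\fp_{\sigma_1}\cdots\fp_{\sigma_s},\qquad
\gamma_j(\sigma)=\sum_i\max\{\sigma_i-j+1,0\},\qquad |\sigma|=\gamma_1(\sigma).
\]

\begin{theorem}[\cite{BMSSS}]\label{thm:main}
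Let $s\ge1$, $\beta=\max\{1,|\sigma|-q(s-1)\}$, and $h=q-\beta+1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The ideal $D_\sigma$ has the primary decomposition $\bigcap_{j=1}^{\sigma_1}\fp_j^{(\gamma_j(\sigma))}$, and $\fp_\beta$ is the only maximal element of $\Ass(A/D_\sigma)$.
\item For all $m\ge1$ one has $D_\sigma^{(m)}=\bigcap_{j=\beta}^{\sigma_1}\fp_j^{(m\gamma_j(\sigma))}$.
\item For all $m,r\ge1$ and $N\ge0$ one has
\begin{gather*}
\alpha(D_\sigma^{(m)})=m\gamma_\beta(\sigma)+(\beta-1)\left\lceil\frac{m\gamma_\beta(\sigma)}h\right\rceil,\\
D_\sigma^{(m)}\subseteq\fm^ND_\sigma^r\iff\alpha(D_\sigma^{(m)})\ge N+r|\sigma|.
\end{gather*}
\item The asymptotic invariants of $D_\sigma$ are
\[
\widehat\alpha(D_\sigma)=\frac{q\gamma_\beta(\sigma)}h,\qquad
\rho(D_\sigma)=\widehat\rho(D_\sigma)=\frac{|\sigma|h}{q\gamma_\beta(\sigma)}=\frac{\alpha(D_\sigma)}{\widehat\alpha(D_\sigma)}.
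\]
\item The $A$-algebra $\cR_s(D_\sigma)=\bigoplus_{m\ge0}D_\sigma^{(m)}T^m$ is finitely generated. In the classical cases it is a normal domain with rational singularities, hence Cohen--Macaulay.
\end{enumerate}
\end{theorem}

The proof in \cite{BMSSS} starts from the four straightening theories and the theorems on products and symbolic powers in $S$, and then shows that symbolic powers descend to $A$. For Hankel matrices, this descent requires Nam's initial ideals \cite{Nam} and an unmixedness theorem for a sum of monomial ideals.

Our proof needs neither the theorems in $S$ nor the descent. We evaluate $f\in A$ on a sum of $q$ matrices of rank one (rank two in the alternating case), and let $v_j(f)$ be its order of vanishing as all but $j-1$ summands tend to zero. This is visibly a valuation, so the ideals $\{v_j\ge m\}$ are primary from the start. Two points remain. First, intersections of these ideals are generated by products of minors or Pfaffians (Proposition~\ref{prop:sum}). Second, one Laplace expansion places the relevant products in $D_\sigma$ (Theorem~\ref{thm:product}). After that, a single computation (Lemma~\ref{lem:orders}) gives both the largest associated prime and the initial degrees, so no separate irredundancy criterion is needed.

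Besides textbook material, such as highest weight theory and Gordan's lemma, we quote only the basic facts (F1) and (F2) on the ideals $P_t$ stated in Section~\ref{sec:settings}. The last sentence of (v) also uses the two standard results on singularities stated in Section~\ref{sec:rees}.

Several ingredients have earlier sources. The definition of $v_j$ is a bounded-rank variant of Sullivant's formula for symbolic powers as joins \cite[Proposition~2.8]{Su}. Highest weight vectors are used for such questions in \cite{DEP,Ab,ADF,BMSSS}. In the Hankel case we combine the lexicographic filtration of Feigin--Stoyanovsky \cite[\S2.7]{FS}, and its divisibility property, with the interpolation basis of Chen--Louck \cite{CL}; what we need of both is proved below. Our Laplace expansion takes the place of the exchange lemma \cite[Lemma~10.10]{BV}, and the induction around it is familiar from proofs of the Schur--Horn theorem. The extremal diagram in Lemma~\ref{lem:orders}, the use of Gordan's lemma, and the short deductions of (ii)--(iv) follow \cite{BMSSS}.

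Section~\ref{sec:background} fixes notation, and Section~\ref{sec:settings} proves the primary decomposition. Section~\ref{sec:symbolic} completes (i) and proves (ii). Part (v) is proved in Section~\ref{sec:rees}, and parts (iii) and (iv) in Section~\ref{sec:asymptotic}.

\section{Symbolic powers and Young diagrams}\label{sec:background}

\subsection{Symbolic powers and their invariants}
For a nonzero proper homogeneous ideal $I\subset A$, we put $I^{(0)}=A$ and
\[
I^{(m)}=\bigcap_{\fp\in\Ass(A/I)}(I^mA_\fp\cap A).
\]
When $\Ass(A/I)$ has a largest element $\fp$, this equals $I^mA_\fp\cap A$. Let $\alpha(I)$ be the least degree of a nonzero form in $I$. The Waldschmidt constant is $\widehat\alpha(I)=\lim_m\alpha(I^{(m)})/m$, and the resurgence and asymptotic resurgence are
\[
\rho(I)=\sup\{m/r:I^{(m)}\not\subseteq I^r\},\qquad
\widehat\rho(I)=\sup\{m/r:I^{(mt)}\not\subseteq I^{rt}\text{ for all }t\gg0\}.
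\]
Clearly $\widehat\rho(I)\le\rho(I)$.

\subsection{Young diagrams}
Diagrams are padded with zeros when convenient. A diagram $\lambda$, possibly empty, is \emph{admissible} if $\lambda_1\le q$. We set $\fp_0=D_\emptyset=A$. Conjugation, given by $\lambda^\vee_k=\#\{i:\lambda_i\ge k\}$, identifies admissible diagrams with weakly decreasing vectors in $\NN^q$, and
\[
\gamma_j(\lambda)=\lambda^\vee_j+\dots+\lambda^\vee_q.
\]
Write $\gamma=(\gamma_1,\dots,\gamma_q)$ and compare vectors componentwise. For admissible $\lambda$ and $\sigma$ there is the well-known equivalence
\begin{equation}\label{eq:dominance}
\gamma(\lambda)\ge\gamma(\sigma)\iff\lambda_1+\dots+\lambda_k\ge\sigma_1+\dots+\sigma_k\quad\text{for all }k.
\end{equation}
It follows from the identities
\[
\gamma_j(\lambda)=\max_{k\ge0}\{\lambda_1+\dots+\lambda_k-k(j-1)\},\qquad
\lambda_1+\dots+\lambda_k=\min_{j\ge1}\{\gamma_j(\lambda)+k(j-1)\},
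\]
whose extrema are attained at $k=\lambda^\vee_j$ and $j=\lambda_{k+1}+1$, respectively.

\section{Valuations in the four determinantal settings}\label{sec:settings}

\subsection{Sums of rank-one matrices}
In the four settings, define a polynomial map $p$ by
\[
p(u,w)=uw^\tr,\qquad p(u)=uu^\tr,\qquad p(u,w)=uw^\tr-wu^\tr,\qquad p(z)=(1,z,\dots,z^{n-1}),
\]
respectively, where $u,w$ are column vectors. We denote the argument of $p$ by $z$ in every case. We use two standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item For $0\le t\le q$, the ideal $P_{t+1}$ consists of the polynomials that vanish on all sums $c_1p(z_1)+\dots+c_tp(z_t)$ with $c_k\in\kk$. See \cite{DP} for the classical cases and \cite[\S4]{Ei} for the Hankel case.
\item In the Hankel case, the $t$-minors of $H_u$ generate $P_t$ whenever $t\le u\le(n+1)/2$; in particular $P_u\subseteq P_t$. See \cite[Lemme~2.3]{GP}.
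\end{enumerate}

By (F1), the expansion
\begin{equation}\label{eq:expansion}
f\bigl(c_1p(z_1)+\dots+c_qp(z_q)\bigr)=\sum_{\mu\in\NN^q}f_\mu(z_1,\dots,z_q)\,c^\mu
\end{equation}
embeds $A$ in a polynomial ring. For $f\in A$ and $1\le j\le q$, let
\[
v_j(f)=\min\{\mu_j+\dots+\mu_q:f_\mu\ne0\}
\]
be the order of \eqref{eq:expansion} in the variables $c_j,\dots,c_q$, with $v_j(0)=\infty$. Then $v_j$ is a valuation, and by (F1) we have $v_j(f)>0$ exactly when $f\in\fp_j$. Permuting the summands in \eqref{eq:expansion} shows that the set $\{\mu:f_\mu\ne0\}$ is stable under permutations. The minimum is therefore attained at a weakly decreasing $\mu$, that is,
\begin{equation}\label{eq:vj}
v_j(f)=\min\{\gamma_j(\lambda):f_{\lambda^\vee}\ne0\}.
\end{equation}

For an ideal $I$ put $v_j(I)=\min_{f\in I}v_j(f)$. Note that $v_1(I)=\alpha(I)$ for homogeneous $I$. If $f\in\fp_t$ is a form of degree $t$ and $f_\mu\ne0$, then the entries of $\mu$ sum to $t$, and at least $t$ of them are nonzero by (F1). So the only diagram occurring in \eqref{eq:vj} is the single row $(t)$. Such forms generate $\fp_t$, and $v_j$ is additive on products. Hence
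\begin{equation}\label{eq:vD}
v_j(D_\lambda)=\gamma_j(\lambda)\quad\text{for all admissible }\lambda.
\end{equation}

For $\ba\in\NN^q$, consider the homogeneous ideal
\[
J(\ba)=\{f\in A:v_j(f)\ge a_j\text{ for }1\le j\le q\}.
\]

\begin{proposition}\label{prop:sum}
The ideal $J(\ba)$ is the sum of the $D_\lambda$ over all admissible $\lambda$ with $\gamma(\lambda)\ge\ba$.
\end{proposition}

The sum is contained in $J(\ba)$ by \eqref{eq:vD}. The next two subsections prove the other inclusion.

\subsection{Generic, symmetric, and alternating matrices}\label{sub:classical}
In the generic case, let $G=\GL_n\times\GL_{n'}$ act on $A$ by the substitutions $x\mapsto g^\tr xg'$. In the other two cases, let $G=\GL_n$ act by $x\mapsto g^\tr xg$. These substitutions change each $z_k$ in \eqref{eq:expansion} linearly and fix the $c_k$. Thus each $v_j$ is $G$-invariant, and the ideals $J(\ba)$, $\fp_t$, and $D_\lambda$ are $G$-stable.

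Let $U\subset G$ be the upper unitriangular subgroup. Let $\delta_t$ be the upper-left $t$-minor, or $2t$-Pfaffian in the alternating case, with $\delta_0=1$. Put $\delta_\lambda=\prod_i\delta_{\lambda_i}\in D_\lambda$. The proof of \eqref{eq:vD} shows that $v_j(\delta_\lambda)=\gamma_j(\lambda)$. The next lemma is classical.

\begin{lemma}\label{lem:hw}
Up to scalars, the highest weight vectors of $A$ are the $\delta_\lambda$ with $\lambda$ admissible. They have distinct weights.
\end{lemma}

\begin{proof}
Consider the matrices $\operatorname{diag}(y_1,\dots,y_q,0,\dots,0)$, where in the alternating case $y_k$ stands for the block $\left(\begin{smallmatrix}0&y_k\\-y_k&0\end{smallmatrix}\right)$. By Gaussian elimination, $U$ brings to this form every matrix in the dense open subset $\delta_1\cdots\delta_q\ne0$ of $\operatorname{Spec}A$. Hence restriction embeds $A^U$ in $\kk[y_1,\dots,y_q]$, compatibly with the diagonal torus. The monomial $y^\mu$ has weight $(\mu;\mu)$, $2\mu$, or $(\mu_1,\mu_1,\mu_2,\mu_2,\dots)$ in the three cases. These weights are distinct, and they are dominant only for weakly decreasing $\mu$. So a highest weight vector restricts to a multiple of some $y^{\lambda^\vee}$, which is the restriction of the weight vector $\delta_\lambda\in A^U$.
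\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum} in the classical cases]
By complete reducibility, $J(\ba)$ is spanned by the $G$-translates of the highest weight vectors it contains. These are the $\delta_\lambda$ with $\gamma(\lambda)\ge\ba$, and the translates of $\delta_\lambda$ lie in $D_\lambda$.
\end{proof}

\subsection{Hankel matrices}
Here each $z_k$ is a single variable. Write $[t]=\{1,\dots,t\}$. For a finite set $I$ of indices, let $\Lambda(I,e)$ be the space of symmetric polynomials in $(z_k)_{k\in I}$ of degree at most $e$ in each variable. This is the space of symmetric tensors in $(\kk[z]_{\le e})^{\otimes|I|}$. It therefore has dimension $\binom{|I|+e}{e}$ and is spanned by the products
\[
g_I=\prod_{k\in I}g(z_k),\qquad g\in\kk[z]_{\le e}.
\]
By density, the $g$ of degree $e$ with distinct roots suffice. A product of vector spaces of polynomials will mean the span of the products of their elements.

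\begin{lemma}\label{lem:interpolation}
If $I\cap B=\emptyset$, $e\ge0$, and $e'\ge|B|$, then
\[
\Lambda(I\cup B,e)\,\Lambda(I,e')=\Lambda(B,e)\,\Lambda(I,e+e').
\]
\end{lemma}

\begin{proof}
The inclusion $\subseteq$ is clear. Let $g$ have degree $e+e'$ and distinct roots, and choose a set $\Xi$ of $e+|B|$ of its roots. If $u$ is a monic divisor of $g$ of degree $e$ with roots in $\Xi$, then
\[
u_B\,g_I=u_{I\cup B}\,(g/u)_I
\]
belongs to the left side. Substituting a $|B|$-subset of $\Xi$ for the variables $(z_k)_{k\in B}$ kills every $u_B$ except the one for which the roots of $u$ form the complementary subset. Thus the $\binom{|B|+e}{e}$ polynomials $u_B$ are independent, and they form a basis of $\Lambda(B,e)$. So the left side contains $\Lambda(B,e)\,g_I$ for every such $g$.
\end{proof}

Fix a degree $d\ge1$. We expand elements of $S$ as in \eqref{eq:expansion}, but with $\max\{d,q\}$ summands. The \emph{leading term} of $f$ is the nonzero term $f_\mu c^\mu$ with $\mu$ lexicographically largest.

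\begin{lemma}\label{lem:leading}
Every nonzero $f\in S_d$ has a leading term $f_\mu c^\mu$, where $\mu=\lambda^\vee$ for a diagram $\lambda$ with $\lambda_1\le(n+1)/2$. Some form of degree $d$ in $\prod_iP_{\lambda_i}$ has the same leading term.
\end{lemma}

\begin{proof}
Let $F(w_1,\dots,w_d)$ be the symmetric multilinear form attached to $f$, evaluated at the vectors $p(w_1),\dots,p(w_d)$. It is a symmetric polynomial of degree at most $n-1$ in each variable, and it is nonzero because the vectors $p(w)$ span $\kk^n$. Up to a multinomial coefficient, $f_\nu$ is obtained from $F$ by setting $\nu_k$ of its arguments equal to $z_k$ for each $k$. In particular $f_{(1^d)}\ne0$, so the leading term exists. By symmetry its exponent $\mu$ is weakly decreasing, say $\mu=\lambda^\vee$. Let $\lambda$ have $\ell$ rows, and for $1\le i\le\ell$ put
\[
e_i=n+1-2\lambda_i,\qquad B_i=[\lambda_i]\setminus[\lambda_{i+1}]=\{k:\mu_k=i\}.
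\]
Write $V_t=\prod_{k<l\le t}(z_l-z_k)$.

\emph{Step 1: divisibility.} Fix $k<l$ with $\mu_l>0$. In the specialization of $F$ that gives $f_\mu$, replace the $\mu_l$ copies of $z_l$ by independent variables $w_1,\dots,w_{\mu_l}$, and call the result $\Psi$. After renaming variables, $\Psi|_{w_1=z_k}$ is a scalar multiple of some $f_\nu$ with $\nu=(\mu_1,\dots,\mu_{k-1},\mu_k+1,\dots)$. So $\Psi|_{w_1=z_k}=0$ by maximality of $\mu$. Differentiating this identity in $z_k$ and using the symmetry of $F$ gives
\[
(\mu_k+1)\,\frac{\partial\Psi}{\partial w_1}\Big|_{w_1=z_k}=0.
\]
Thus $(w_1-z_k)^2$ divides $\Psi$, and by symmetry so does $\prod_i(w_i-z_k)^2$. Hence $(z_l-z_k)^{2\mu_l}$ divides $f_\mu$. Letting $k$ and $l$ vary, we obtain a polynomial $Q$ with
\[
f_\mu=Q\prod_{k<l}(z_l-z_k)^{2\mu_l}=Q\prod_{i=1}^\ell V_{\lambda_i}^2.
\]

\emph{Step 2: the quotient.} The polynomial $Q$ involves only $z_1,\dots,z_{\lambda_1}$ and is symmetric in each block $B_i$. Its degree in $z_k$, for $k\in B_i$, is at most
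\[
i(n-1)-2\sum_{u\le i}(\lambda_u-1)=e_1+\dots+e_i.
\]
For $k=\lambda_1$ we have $\lambda_1=\dots=\lambda_i$, so this bound is $ie_1$. As $Q\ne0$, we get $e_1\ge0$, that is, $\lambda_1\le(n+1)/2$. Therefore $e_{i+1}=e_i+2|B_i|\ge|B_i|$ for $i<\ell$. Applying Lemma~\ref{lem:interpolation} with $I=[\lambda_{i+1}]$, $B=B_i$, $e=e_1+\dots+e_i$, and $e'=e_{i+1}$, for $i=1,\dots,\ell-1$ in turn, gives
\[
\prod_{i=1}^\ell\Lambda([\lambda_i],e_i)=\prod_{i=1}^\ell\Lambda(B_i,e_1+\dots+e_i).
\]
The right side contains $Q$. Hence
\begin{equation}\label{eq:leading}
f_\mu\in\prod_{i=1}^\ell V_{\lambda_i}^2\,\Lambda([\lambda_i],n+1-2\lambda_i).
\end{equation}

\emph{Step 3: minors.} At the point $\sum_kc_kp(z_k)$, the matrix $H_t$ has entries $\sum_kz_k^{i-1}c_kz_k^{j-1}$. By the Cauchy--Binet formula, its minor on the columns $j_1<\dots<j_t$ has leading term
\[
c_1\cdots c_t\,V_t\det\bigl(z_k^{j_l-1}\bigr)_{1\le k,l\le t}.
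\]
These determinants span the alternating polynomials in $z_1,\dots,z_t$ of degree at most $n-t$ in each variable, which form the space $V_t\,\Lambda([t],n+1-2t)$. Leading terms are multiplicative. So by \eqref{eq:leading}, a linear combination of products of minors of sizes $\lambda_1,\dots,\lambda_\ell$ has leading term $f_\mu c^\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sum} in the Hankel case]
The assertion is trivial in degree zero. Let $0\ne f\in S_d$ have image $\bar f\in J(\ba)$, and take $\lambda$ and $g\in\prod_iP_{\lambda_i}$ from Lemma~\ref{lem:leading}. If $\lambda_1>q$, then $\bar g=0$. Otherwise, setting $c_k=0$ for $k>q$ shows that $\bar f_{\lambda^\vee}\ne0$, so $\gamma(\lambda)\ge\ba$ by \eqref{eq:vj}. In both cases $\bar g$ lies in the asserted sum, and hence in $J(\ba)$. Now $f-g$ has image in $J(\ba)$, and it is zero or has a smaller leading exponent. There are finitely many exponents in degree $d$, so induction finishes the proof.
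\end{proof}

\subsection{The product formula}

\begin{lemma}\label{lem:laplace}
In the classical cases, $\delta_a\delta_b\in\fp_t\,\fp_{a+b-t}$ whenever $q\ge a\ge t>b\ge0$.
\end{lemma}

\begin{proof}
Consider minors first. Over $\Frac(A)$, let $W$ be the Schur complement of the upper-left $b\times b$ block in the upper-left $a\times a$ block. Then $\delta_b\det W=\delta_a$, and $\delta_b$ times any $k$-minor of $W$ is a $(b+k)$-minor of the original matrix. Laplace expansion gives $\det W=\sum\pm ww'$, where $w$ and $w'$ are minors of $W$ of sizes $t-b$ and $a-t$. Multiplying by $\delta_b^2$ proves the claim.

For Pfaffians, double all the sizes. Again $\delta_b\Pf W=\delta_a$, and $\delta_b$ times a $2k$-Pfaffian of $W$ is a $2(b+k)$-Pfaffian of the original matrix. The expansion is now $\binom{a-b}{t-b}\Pf W=\sum\pm ww'$. It is the top coefficient of the identity $\omega^{a-b}=\omega^{t-b}\wedge\omega^{a-t}$ for the $2$-form $\omega$ defined by $W$.
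\end{proof}

\begin{theorem}\label{thm:product}
In all four settings, $D_\sigma=J(\gamma(\sigma))$ for every admissible $\sigma$, and $\fp_j^{(m)}=\{f\in A:v_j(f)\ge m\}$. Consequently $D_\sigma=\bigcap_{j=1}^{\sigma_1}\fp_j^{(\gamma_j(\sigma))}$.
\end{theorem}

\begin{proof}
We have $D_\sigma\subseteq J(\gamma(\sigma))$ by \eqref{eq:vD}. In the classical cases we prove equality by induction on the number of rows, the empty diagram being trivial. Since $D_\sigma$ is $G$-stable, it suffices by Section~\ref{sub:classical} to show that $\delta_\lambda\in D_\sigma$ when $\gamma(\lambda)\ge\gamma(\sigma)$.

Put $t=\sigma_1$ and $\sigma'=(\sigma_2,\sigma_3,\dots)$. By \eqref{eq:dominance} we have $\lambda_1\ge t$, so $\lambda_i\ge t>\lambda_{i+1}$ for some $i$. Replacing these two parts by the single part $\lambda_i+\lambda_{i+1}-t$, which lies between them, gives a diagram $\lambda'$. For $k<i$ its first $k$ parts sum to at least $kt$, and for $k\ge i$ they sum to $\lambda_1+\dots+\lambda_{k+1}-t$. Both quantities are at least $\sigma_2+\dots+\sigma_{k+1}$. Hence $\gamma(\lambda')\ge\gamma(\sigma')$ by \eqref{eq:dominance}. Lemma~\ref{lem:laplace} and the induction hypothesis now give
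\[
\delta_\lambda\in\fp_tD_{\lambda'}\subseteq\fp_tJ(\gamma(\sigma'))=\fp_tD_{\sigma'}=D_\sigma.
\]

In particular, $\gamma(\lambda)\ge\gamma(\sigma)$ implies $D_\lambda\subseteq D_\sigma$ for a generic $(q+1)\times(n-q)$ matrix. Specializing this matrix to $H_{q+1}$ and using (F2) gives the same implication in the Hankel ring. There Proposition~\ref{prop:sum} then yields $J(\gamma(\sigma))=D_\sigma$.

Finally, for $m\ge1$ the ideal $\{v_j\ge m\}$ lies between $\fp_j^m$ and $\fp_j$. It is $\fp_j$-primary, because $v_j(fg)=v_j(f)$ for $g\notin\fp_j$. The first assertion, for the diagram with $m$ rows of length $j$, reads
\[
\fp_j^m=\bigcap_{i\le j}\{v_i\ge m(j-i+1)\}.
\]
Localizing at $\fp_j$ and contracting leaves only the term $i=j$.
\end{proof}

\section{Symbolic powers of the products}\label{sec:symbolic}

From now on, $\sigma$, $\beta$, and $h$ are as in Theorem~\ref{thm:main}. For an admissible diagram $\tau$ and $1\le b\le q+1$, put
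\[
I_b(\tau)=\bigcap_{j=b}^q\fp_j^{(\gamma_j(\tau))}.
\]
The terms with $j>\tau_1$ are unit ideals. We have $I_1(\tau)=D_\tau$ and $I_{q+1}(\tau)=A$.

\begin{lemma}\label{lem:orders}
For $1\le j\le b\le q$,
\[
v_j(I_b(\tau))=\gamma_b(\tau)+(b-j)\left\lceil\frac{\gamma_b(\tau)}{q-b+1}\right\rceil.
\]
\end{lemma}

\begin{proof}
Denote the ceiling by $C$. Let $f\in I_b(\tau)$, and let $\mu$ be weakly decreasing with $f_\mu\ne0$. Then $\mu_b+\dots+\mu_q\ge\gamma_b(\tau)$, which forces $\mu_1\ge\dots\ge\mu_b\ge C$. By \eqref{eq:vj}, this proves the inequality $\ge$.

Conversely, choose integers $\mu_b\ge\dots\ge\mu_q\ge\mu_b-1$ with sum $\gamma_b(\tau)$, so that $\mu_b=C$, and put $\mu_k=C$ for $k<b$. We claim that $\mu_i+\dots+\mu_q\ge\gamma_i(\tau)$ for $i>b$. If not, there are indices $b\le k<i\le l$ with $\mu_k>\tau^\vee_k\ge\tau^\vee_l>\mu_l$, contradicting $\mu_k-\mu_l\le1$. By \eqref{eq:vD}, the ideal $D_{\mu^\vee}$ lies in $I_b(\tau)$ and attains the bound.
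\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)} and \textup{(ii)}]
The primary decomposition is Theorem~\ref{thm:product}. To see that $\fp_\beta$ is the largest associated prime, it suffices to prove
\[
D_\sigma=I_\beta(\sigma)\ne I_{\beta+1}(\sigma).
\]
All parts of $\sigma$ are at most $q$, so $\beta\le\sigma_s$. Therefore
\begin{equation}\label{eq:affine}
\gamma_j(\sigma)=|\sigma|-(j-1)s\qquad\text{for }1\le j\le\beta+1.
\end{equation}

The equality $D_\sigma=I_\beta(\sigma)$ is clear if $\beta=1$. If $\beta>1$, then $|\sigma|=\beta+q(s-1)$, so $\gamma_\beta(\sigma)=(s-1)h+1$. For $j\le\beta$, Lemma~\ref{lem:orders} gives $v_j(I_\beta(\sigma))=\gamma_\beta(\sigma)+(\beta-j)s=\gamma_j(\sigma)$. Hence $I_\beta(\sigma)=D_\sigma$.

The inequality $I_\beta(\sigma)\ne I_{\beta+1}(\sigma)$ is clear if $\beta=q$. If $\beta<q$, then $|\sigma|\le\beta+q(s-1)$ gives $\gamma_{\beta+1}(\sigma)\le(s-1)(q-\beta)$. By Lemma~\ref{lem:orders},
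\[
v_\beta(I_{\beta+1}(\sigma))\le\gamma_{\beta+1}(\sigma)+s-1<\gamma_\beta(\sigma).
\]
This proves (i).

Let $\sigma^{*m}$ be the diagram in which each row of $\sigma$ is repeated $m$ times. Then $\gamma(\sigma^{*m})=m\gamma(\sigma)$ and $D_\sigma^m=I_1(\sigma^{*m})$. Localizing at $\fp_\beta$ and contracting deletes exactly the components with $j<\beta$. Thus
\begin{equation}\label{eq:symbolic}
D_\sigma^{(m)}=I_\beta(\sigma^{*m}),
\end{equation}
which is (ii).
\end{proof}

\section{The symbolic Rees algebra}\label{sec:rees}

We use two standard results, both over $\kk$.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item If $M$ is the monoid of lattice points of a rational polyhedral cone, then $\kk[M]$ is normal and has rational singularities \cite[\S\S2.1, 3.5]{Fu}.
\item Let a connected reductive group, with maximal unipotent subgroup $U$, act rationally by algebra automorphisms on a finitely generated domain $R$. If $R^U$ is normal and has rational singularities, then the same holds for $R$. See Popov \cite{Po} or \cite[Theorem~D.5]{Ti}.
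\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(v)}]
Let
\[
M=\{(\mu,m)\in\NN^q\times\NN:\mu_1\ge\dots\ge\mu_q,\ \ \mu_j+\dots+\mu_q\ge m\gamma_j(\sigma)\text{ for }\beta\le j\le q\}.
\]
By \eqref{eq:symbolic}, Theorem~\ref{thm:product}, and Proposition~\ref{prop:sum},
\[
\cR_s(D_\sigma)=\sum_{(\mu,m)\in M}D_{\mu^\vee}T^m.
\]
Addition in $M$ corresponds to multiplication of these summands, and $M$ is finitely generated by Gordan's lemma. So finitely many summands generate $\cR_s(D_\sigma)$ over $A$, and each is a finitely generated $A$-module.

In the classical cases, let $G$ act trivially on $T$. By Lemma~\ref{lem:hw}, the elements $\delta_{\mu^\vee}T^m$ with $(\mu,m)\in M$ form a basis of $\cR_s(D_\sigma)^U$. Hence $\cR_s(D_\sigma)^U\cong\kk[M]$. By (R1) and (R2), the domain $\cR_s(D_\sigma)\subseteq A[T]$ is normal with rational singularities, and therefore Cohen--Macaulay.
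\end{proof}

\begin{remark}
Since the valuations $v_j$ exist in all four settings, the normality argument of \cite[\S5]{BMSSS} now covers Hankel matrices too. The function $\sum_mf_mT^m\mapsto\min_m\{v_j(f_m)-m\gamma_j(\sigma)\}$ is a valuation on $A[T]$, because by \eqref{eq:expansion} it is a weighted order in $c_j,\dots,c_q,T$. By \eqref{eq:symbolic}, $\cR_s(D_\sigma)$ is the intersection of $A[T]$ with the corresponding valuation rings for $j\ge\beta$. It is normal because the Hankel ring $A$ is normal \cite[Theorem~2.1]{CMSV}.
\end{remark}

\section{Initial degrees, containments, and resurgence}\label{sec:asymptotic}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
Lemma~\ref{lem:orders} and \eqref{eq:symbolic} give
\begin{equation}\label{eq:orders}
v_j(D_\sigma^{(m)})=m\gamma_\beta(\sigma)+(\beta-j)\left\lceil\frac{m\gamma_\beta(\sigma)}h\right\rceil\qquad\text{for }1\le j\le\beta.
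\end{equation}
The case $j=1$ is the formula for $\alpha(D_\sigma^{(m)})$.

The ideal $\fm^ND_\sigma^r$ is itself a product of rank primes. By Theorem~\ref{thm:product}, it contains $D_\sigma^{(m)}$ if and only if
\[
\alpha(D_\sigma^{(m)})\ge N+r|\sigma|\qquad\text{and}\qquad v_j(D_\sigma^{(m)})\ge r\gamma_j(\sigma)\quad\text{for }2\le j\le q.
\]
We show that the first condition implies the others. Since $D_\sigma^m\subseteq D_\sigma^{(m)}$, it gives $m|\sigma|\ge r|\sigma|$. Thus $m\ge r$, which settles the indices $j\ge\beta$. For $1\le j\le\beta$, the difference $v_j(D_\sigma^{(m)})-r\gamma_j(\sigma)$ is an affine function of $j$ by \eqref{eq:affine} and \eqref{eq:orders}. It is nonnegative at $j=1$ and at $j=\beta$, hence in between.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)}]
Put $a=q\gamma_\beta(\sigma)/h$. As $h+\beta-1=q$, part (iii) gives
\[
ma\le\alpha(D_\sigma^{(m)})\le ma+\beta-1.
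\]
Hence $\widehat\alpha(D_\sigma)=a$. Now apply the containment criterion with $N=0$. If $m/r\ge|\sigma|/a$, the lower bound gives $D_\sigma^{(m)}\subseteq D_\sigma^r$. If $m/r<|\sigma|/a$, the upper bound gives $D_\sigma^{(mt)}\not\subseteq D_\sigma^{rt}$ for all large $t$. Therefore
\[
\rho(D_\sigma)\le|\sigma|/a\le\widehat\rho(D_\sigma)\le\rho(D_\sigma).
\]
Since $\alpha(D_\sigma)=|\sigma|$, this completes the proof.
\end{proof}

\end{document}
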